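\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^1}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Bi-Lipschitz classification of semialgebraic surfaces]
{A short proof of the global bi-Lipschitz classification of semialgebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{inner distance, semialgebraic surfaces, horns, tubes}
\subjclass[2020]{14P10; 14P25; 14B05; 58A07}

\begin{abstract}
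We give a short proof of the theorem of Fernandes and Sampaio which classifies semialgebraic surfaces with isolated singularities up to inner bi-Lipschitz homeomorphisms. Singular points and ends are treated together, by parametrizing the links by arc length for the $\ell^1$ norm. Birbrair's local theorem is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of the subject is a local result, published by Birbrair \cite{Birbrair} in 1999.

\begin{theorem}[Birbrair]\label{thm:birbrair}
Let $(X,p)$ be a closed semialgebraic surface germ with an isolated singularity and a connected link. For exactly one rational $\beta\geq1$, it is inner bi-Lipschitz homeomorphic to the germ at the origin of the horn $\{x^2+y^2=z^{2\beta},\ z\geq0\}\subset\R^3$.
\end{theorem}

Grieser \cite{Grieser} found the same models for real analytic surfaces. On the global side, Bonk and Lang \cite{BL} and Belen'ki\u{\i} and Burago \cite{BB} studied the bi-Lipschitz types of complete surfaces under integral curvature bounds.

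Topologically, a connected surface of finite type is described by its orientability, its genus and its number of ends. Fernandes and Sampaio \cite{FS} determined what must be added to describe the inner geometry of a semialgebraic surface with isolated singularities: one rational exponent for each end, one for each branch at a singular point, and the way the branches meet. They call these data the \emph{inner Lipschitz code}, and their main theorem says that it is a complete invariant. The purpose of this paper is to give a simpler proof of that theorem (Theorem \ref{thm:main}).

The proof in \cite{FS} uses Theorem \ref{thm:birbrair} at the singular points. It cuts each end into L-regular cells \cite{KP}, straightens the cells into strips and glues the strips into a tube. It also needs a theory of contact at infinity and Lipschitz isotopies of the circle. Sampaio \cite{Sampaio} later showed, using pancake decompositions, that Lipschitz questions at infinity can be turned into local ones; that route still needs the local theorem. We use none of these results. Our proof has three steps.

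\begin{enumerate}
\item On a branch or an end, take as coordinates the radius and the normalized arc length along the links, \emph{measured in the $\ell^1$ norm}. Unlike Euclidean arc length, this is a semialgebraic function. One curve selection then shows that these coordinates give the horn or the tube (Section \ref{sec:ends}).
\item The remaining compact part may have creases, but Whitney's conditions provide a smooth atlas on it (Section \ref{sec:core}).
\item A diffeomorphism between the compact parts extends radially over the branches and the ends (Section \ref{sec:class}).
\end{enumerate}

Several of the ideas come from earlier work. The closest is \cite{Grieser}, where the links are parametrized by normalized Euclidean arc length and the estimates come from resolution of singularities. Passing from estimates on the links to estimates on the germ by curve selection is a method of Valette \cite{Valette}; see also \cite{Sampaio}. The functions $(t,u)$ in Section \ref{sec:core} are the tubular projection and distance of Thom and Mather \cite{Mather}. The division into horns, tubes and a compact part is that of \cite{FS}. Jelonek and Zaj\k{a}c \cite{JZ} use it for complex curves, where Puiseux parametrizations are available and the compact part is already smooth. For the compact part one could instead invoke the Lipschitz Hauptvermutung \cite{Tukia}, but Step (2) makes this unnecessary. We quote only textbook facts of semialgebraic geometry and the classification of compact smooth surfaces.

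\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm and $\|x\|_1=\sum|x_i|$. The notation $f\lesssim g$ means $f\leq cg$ for a constant $c$, and $f\approx g$ means $f\lesssim g\lesssim f$. We put $\Sp=\R/\Z$, with its usual distance $|s-s'|$. A map on $I\times\Sp$ is called semialgebraic if it is so on $I\times[0,1]$.

The inner distance between two points of $X\subset\R^n$ is the infimum of the lengths of the paths joining them in $X$. An {\bf inner lipeomorphism} is a homeomorphism which is bi-Lipschitz for the inner distances. Equivalently, it is a homeomorphism which changes the lengths of paths by a bounded factor.

\begin{definition}
A point of $X$ is {\bf inner Lipschitz regular} if some neighbourhood of it in $X$ is inner lipeomorphic to an open disc of $\R^2$. These points form $\Reg(X)$, and the others form $\Sing(X)$. A {\bf semialgebraic surface with isolated inner Lipschitz singularities}, or simply a {\bf surface}, is a closed semialgebraic set $X\subset\R^n$ with $\Sing(X)$ finite.
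\end{definition}

\subsection{Semialgebraic tools, branches and ends}\label{sec:tools}

We use the following standard facts; see \cite[Chapters 2, 8 and 9]{BCR}.

\begin{itemize}
\item[(a)] \emph{Cell decomposition.} A semialgebraic map on a subset of $\R^2$ is $C^1$ off a semialgebraic set of dimension at most one. Finitely many semialgebraic subsets of $\R^2$ have a common decomposition into graphs and bands over points and intervals.
\item[(b)] \emph{Puiseux expansion.} A semialgebraic function $f(r)$ has a convergent Puiseux expansion as $r\to0^+$ and as $r\to+\infty$. In either case, a positive $f$ satisfies $f\approx r^\beta$ for a rational $\beta$, and a bounded $f$ satisfies $rf'(r)\to0$.
\item[(c)] \emph{Conic structure.} Let $X$ be semialgebraic and $p\in\R^n$. Let $I=(0,\rho]$ with $\rho$ small, or $I=[R,\infty)$ with $R$ large. Then $\{x\in X:|x-p|\in I\}$ is semialgebraically homeomorphic to a product $I\times K$, with $|x-p|$ as first coordinate.
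\item[(d)] \emph{Whitney stratification.} A closed semialgebraic set $X$ of dimension at most two has a finite partition into connected smooth semialgebraic submanifolds, called vertices, edges and faces. The frontier of each is a union of strata of lower dimension, and the following holds. Let points $x_i$ of a face and points $y_i$ of an edge $e$ tend to $a\in e$. If $T_{x_i}X\to T$ and $(x_i-y_i)/|x_i-y_i|\to w$, then $T$ contains $T_ae$ and $w$. Any finite set of points can be added to the vertices.
\item[(e)] \emph{Sard's theorem.} A smooth semialgebraic function on a semialgebraic manifold has finitely many critical values.
\end{itemize}

Recall also that $k$ half-planes glued along their boundary line form a topological $2$-manifold only if $k=2$. So if $X$ is a surface, the set $K$ in (c) is a finite graph all of whose vertices have valence two, that is, a disjoint union of circles.

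The connected components of $\{x\in X:|x-p|\in I\}$ are called the {\bf branches} of $X$ at $p$ when $p\in X$ and $I=(0,\rho]$. They are called the {\bf ends} of $X$ when $p=0$ and $I=[R,\infty)$. In both cases a component $E$ comes with a semialgebraic homeomorphism
\[
h\colon I\times\Sp\to E,\qquad |h(r,\tau)-p|=r .
\]
We call $r$ the {\bf radius} and write $C_r$ for the circle $h(\{r\}\times\Sp)$. We set $r_\infty=0$ for a branch and $r_\infty=+\infty$ for an end. To {\bf shrink} $I$ is to decrease $\rho$ or to increase $R$. What is then left of $E$ is a {\bf tail} of $E$.

\subsection{Pointwise lipeomorphisms}

A map $F$ between metric spaces is {\bf pointwise $c$-Lipschitz} if each point $x$ satisfies $d(F(y),F(x))\leq c\,d(y,x)$ for all $y$ close enough to $x$. A {\bf pointwise lipeomorphism} is a bijection $F$ such that $F$ and $F^{-1}$ are pointwise $c$-Lipschitz for some $c$. In these definitions, subsets of $\R^n$ always carry the \emph{Euclidean} distance.

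\begin{lemma}\label{lem:pointwise}
\begin{enumerate}
\item A pointwise $c$-Lipschitz map multiplies lengths of paths by at most $c$. Hence pointwise lipeomorphisms are inner lipeomorphisms.
\item If a map is pointwise $c$-Lipschitz on each of finitely many closed sets covering its domain, then it is pointwise $c$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma$ be parametrized by arc length and let $a<b$. The largest $t\in[a,b]$ with $d(F(\gamma(t)),F(\gamma(a)))\leq c(t-a)$ must be $b$, for otherwise the hypothesis at $\gamma(t)$ would give a larger one. So $F\circ\gamma$ is $c$-Lipschitz.

(2) A small neighbourhood of $x$ meets only those closed sets which contain $x$.
\end{proof}

\section{Ends and branches of semialgebraic surfaces in $\R^n$}\label{sec:ends}

\subsection{Polar coordinates}

\begin{proposition}\label{prop:polar}
Let $E$ be a branch or an end of a surface. After shrinking $I$, there are a rational number $\beta$ and a semialgebraic homeomorphism $\Phi\colon I\times\Sp\to E$ such that $|\Phi(r,s)-p|=r$ and
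\begin{align}
|\Phi(r',s)-\Phi(r,s)|&\leq2|r'-r| &&\text{for all } r,r',s,\label{eq:radial}\\
|\Phi(r',s')-\Phi(r,s)|&\approx|r'-r|+r^\beta|s'-s| &&\text{for }(r',s')\text{ close to }(r,s).\label{eq:polar}
\end{align}
The constants in \eqref{eq:polar} do not depend on $(r,s)$, although the required closeness may. Moreover $\length(C_r)\approx r^\beta$, with $\beta\geq1$ for a branch and $\beta\leq1$ for an end.
\end{proposition}

\begin{proof}
We may assume $p=0$.

\smallskip
\noindent\emph{Construction of $\Phi$.} By (a), after shrinking $I$, there are continuous semialgebraic functions $0=\tau_0<\dots<\tau_k=1$ on $I$ such that, on each band $\tau_{j-1}(r)<\tau<\tau_j(r)$, the map $h$ is $C^1$ and each coordinate of $\partial_\tau h$ has constant sign (possibly zero). Thus $C_r$ is cut into $k$ arcs along which all coordinates are monotone. On such an arc, the $\ell^1$ length between two points equals their $\ell^1$ distance. Hence the $\ell^1$ length of $h(r,\cdot)$ on $[0,\tau]$ is
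\[
\lambda(r,\tau)=\sum_{j=1}^k\big\|h\big(r,\min\{\tau,\tau_j(r)\}\big)-h\big(r,\min\{\tau,\tau_{j-1}(r)\}\big)\big\|_1 .
\]
This function is continuous, semialgebraic and strictly increasing in $\tau$. The total length $L(r)=\lambda(r,1)$ satisfies $0<L(r)\leq2k\sqrt n\,r$. By (b) we have $L(r)\approx r^\beta$ with $\beta$ rational, and $L(r)\lesssim r$ gives the stated inequalities for $\beta$.

The map $(r,\tau)\mapsto(r,\lambda(r,\tau)/L(r))$ is a semialgebraic homeomorphism of $I\times[0,1]$. Define $\Phi$ by $\Phi\big(r,\lambda(r,\tau)/L(r)\big)=h(r,\tau)$. If $s'$ is close to $s$, then $\Phi(r,s')$ and $\Phi(r,s)$ lie on a common monotone arc, so
\begin{equation}\label{eq:angular}
\|\Phi(r,s')-\Phi(r,s)\|_1=L(r)\,|s'-s| .
\end{equation}

\smallskip
\noindent\emph{Proof of \eqref{eq:radial}.} Let $\Omega$ be an open dense semialgebraic subset of $I\times[0,1]$ on which $\Phi$ is $C^1$. By \eqref{eq:angular}, $|\partial_s\Phi|\lesssim r$ on $\Omega$. Suppose that the semialgebraic set $A=\{(r,s)\in\Omega:|\partial_r\Phi|>2\}$ has points with $r$ arbitrarily close to $r_\infty$. By (a), it contains the graph of a semialgebraic function $s(r)$ defined for all $r$ near $r_\infty$. Write $\Phi(r,s(r))=r\,v(r)$, so that $|v(r)|=1$. Differentiating,
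\[
\partial_r\Phi(r,s(r))=v(r)+rv'(r)-s'(r)\,\partial_s\Phi(r,s(r)).
\]
Since $v$ and $s$ are bounded, (b) shows that the last two terms tend to $0$. So $|\partial_r\Phi|\to1$ along the graph, which is a contradiction.

We may therefore shrink $I$ so that $A$ is empty. For all but finitely many $s$, the line $I\times\{s\}$ has only finitely many points outside $\Omega$, and \eqref{eq:radial} follows from the mean value inequality. For the remaining $s$ it follows by continuity.

\smallskip
\noindent\emph{Proof of \eqref{eq:polar}.} Put $D=|\Phi(r',s')-\Phi(r,s)|$ and $D_0=|\Phi(r,s')-\Phi(r,s)|$. We have $|r'-r|\leq D$ because $|\Phi|=r$, and $|D-D_0|\leq2|r'-r|$ by \eqref{eq:radial}. Hence $D\approx|r'-r|+D_0$. Finally, $D_0\approx r^\beta|s'-s|$ by \eqref{eq:angular}.
\end{proof}

We call $\beta$ the {\bf exponent} of $E$. It does not depend on any choice, since $\length(C_r)\approx r^\beta$.

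\subsection{Tubes and horns}

Let $E$ and $E^*$ be two branches or two ends. We say that a homeomorphism {\bf takes $E$ to $E^*$} if the image of each tail of $E$ contains a tail of $E^*$, and the preimage of each tail of $E^*$ contains a tail of $E$. In this sense, a homeomorphism $F$ between neighbourhoods of $p$ and $F(p)$ matches the branches at $p$ with those at $F(p)$. A homeomorphism between surfaces is proper, so it also matches their ends.

\begin{proposition}\label{prop:invariance}
If an inner lipeomorphism $F$ takes $E$ to $E^*$, then their exponents $\beta$ and $\beta^*$ are equal.
\end{proposition}

\begin{proof}
Let $(r,s)$ and $(r^*,s^*)$ be the coordinates given by Proposition \ref{prop:polar}. By \eqref{eq:radial}, the ray $s=\mathrm{const}$ joins a point of radius $r$ to $p$ (for a branch) or to a fixed circle $C_R$ (for an end) with length at most $2r$. Applying $F$ gives $r^*\circ F\lesssim r$ on a tail. By symmetry, $r^*\circ F\approx r$.

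Fix a tail $T^*$ of $E^*$ with $F^{-1}(T^*)\subset E$. The preimage of a ray of $T^*$ is a path in $E$ which starts on a fixed compact set and along which $r\to r_\infty$. So, for $r$ near $r_\infty$, all these paths meet $C_r$. Thus $s^*$ takes every value on the closed curve $F(C_r)\subset T^*$. On that curve, $s^*$ is pointwise Lipschitz with constant $\lesssim r^{-\beta^*}$, by \eqref{eq:polar}. Lemma \ref{lem:pointwise} gives
\[
r^{\beta^*}\lesssim\length(F(C_r))\lesssim\length(C_r)\lesssim r^\beta .
\]
By symmetry $r^\beta\approx r^{\beta^*}$, so $\beta=\beta^*$.
\end{proof}

The next statement contains both Theorem \ref{thm:birbrair} and the description of ends in \cite{FS}. It also shows that our exponents are the horn and tube exponents used there.

\begin{theorem}\label{thm:tubes}
Let $E$ be a branch or an end of exponent $\beta$. After shrinking $I$, there is a semialgebraic inner lipeomorphism from $E$ onto
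\[
P_\beta=\{(x,y,z)\in\R^3: x^2+y^2=z^{2\beta},\ z\in I\}.
\]
For a branch, it extends to an inner lipeomorphism $E\cup\{p\}\to P_\beta\cup\{0\}$. No other exponent ($\geq1$ for a branch, $\leq1$ for an end) gives an inner lipeomorphic germ.
\end{theorem}

\begin{proof}
Let $\omega$ be a semialgebraic bi-Lipschitz parametrization of the unit circle by $\Sp$; for instance, project a square radially. Put $\Psi(r,s)=(r^\beta\omega(s),r)$. As $r^{\beta-1}$ is bounded on $I$, the map $\Psi$ is uniformly Lipschitz in $r$. So it satisfies \eqref{eq:polar}, by the last paragraph of the proof of Proposition \ref{prop:polar}. Hence $\Psi\circ\Phi^{-1}$ is a pointwise lipeomorphism. For a branch this remains true at $p$, because $|\Psi(r,s)|\approx r$. Uniqueness follows from Proposition \ref{prop:invariance}, since $P_\beta$ has exponent $\beta$.
\end{proof}

\begin{corollary}\label{cor:regular}
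A point of a surface is inner Lipschitz regular if and only if it has exactly one branch, and this branch has exponent $1$.
\end{corollary}

\begin{proof}
A point of a disc has one branch, of exponent $1$, so Proposition \ref{prop:invariance} gives one implication. Theorem \ref{thm:tubes} gives the other, because a circular cone is lipeomorphic to a disc.
\end{proof}

\section{The compact part of a semialgebraic surface}\label{sec:core}

Stratify a surface $X$ as in (d), so that the set $V$ of vertices contains $\Sing(X)$ and no edge is a circle. Take $\rho$ small and $R$ large, so that the closed balls $\overline B(p,\rho)$, $p\in V$, are disjoint and lie in $B(0,R)$. By (e), we may assume that the spheres bounding all these balls, including $B(0,R)$, are transverse to the edges and faces. Put
\[
X'=\big(X\cap\overline B(0,R)\big)\setminus\bigcup_{p\in V}B(p,\rho).
\]

\begin{proposition}\label{prop:smooth}
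The set $X\setminus V$ has a smooth atlas whose charts are pointwise lipeomorphisms, and for which $X'$ is a compact smooth submanifold with boundary.
\end{proposition}

\begin{proof}
On the faces we use small ordinary charts. Let $e$ be an edge and let $\gamma\colon\R\to e$ be a diffeomorphism. Choose a smooth function $t$ on a neighbourhood of $e$ in $\R^n$ with $t\circ\gamma=\mathrm{id}$. We require that $t=(r\circ\gamma)^{-1}\circ r$ near each of the finitely many points where $e$ crosses one of the spheres, $r$ being the distance to the centre of that sphere. This is possible locally, by transversality, and then globally, by a partition of unity. Put $u(x)=|x-\gamma(t(x))|$, and fix a point $a=\gamma(t_0)$.

\begin{claim}
At the points $x\in X\setminus e$ near $a$, the differential of $(t,u)$ on $T_xX$ is invertible, with uniformly bounded inverse.
\end{claim}

Suppose that this fails along a sequence $x_i\to a$, and put $y_i=\gamma(t(x_i))$. We may assume that the $x_i$ lie in one face, that $T_{x_i}X\to T$, and that $(x_i-y_i)/u(x_i)\to w$. By (d), the plane $T$ contains $v=\gamma'(t_0)$ and $w$. We have $d_at(v)=1$, and $d_at(w)=0$ because $t(x_i)=t(y_i)$. The forms $d_{x_i}u$ converge to $\xi\mapsto\langle w,\xi-d_at(\xi)v\rangle$, which is $0$ on $v$ and $1$ on $w$. So the limit of $d_{x_i}(t,u)$ sends $v,w$ to the standard basis of $\R^2$ and is invertible on $T$. This contradiction proves the Claim.

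\smallskip
Let $B$ be a closed ball centred at $a$ on which the Claim holds and which meets no vertex and no other edge. For small $\delta$, the set
\[
N=\{x\in X\cap B:|t(x)-t_0|<\delta,\ u(x)<\delta\}
\]
lies in the interior of $B$. Then $(t,u)$ is a proper local diffeomorphism from $N\setminus e$ to the rectangle $(t_0-\delta,t_0+\delta)\times(0,\delta)$, hence a trivial finite covering. On each sheet, its inverse has bounded derivative on a convex set. So this inverse is Lipschitz, and it extends to $u=0$ by $(t,0)\mapsto\gamma(t)$. Since $(t,u)$ is Lipschitz on $B$, the set $N$ is a union of bi-Lipschitz half-discs glued along $e$. As $a$ is a regular point, there are exactly two of them.

As a chart on $N$, take $(t,u)$ on one half and $(t,-u)$ on the other. It is a pointwise lipeomorphism onto a square, by Lemma \ref{lem:pointwise}(2). Off $e$ it is a local diffeomorphism, so it is compatible with the charts of the faces and of the other edges. Two charts along $e$ differ locally at most by the sign of the second coordinate. We have thus obtained a smooth atlas.

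Finally, at each point of $X$ on one of the spheres, the corresponding function $r$ is a smooth submersion for this atlas. In a face this is transversality, and at a point of $e$ it holds because $r=(r\circ\gamma)\circ t$ nearby. So $X'$ is a smooth submanifold with boundary.
\end{proof}

\section{Classification of semialgebraic surfaces}\label{sec:class}

Each branch and each end of $X$ lies in a single component of $\Reg(X)$. The following is the invariant of \cite{FS}, where it is written in terms of the closures of these components.

\begin{definition}[Inner Lipschitz code]
To a connected component $M$ of $\Reg(X)$ we attach:
\begin{enumerate}
\item[i)] its orientability $\theta(M)\in\{-1,1\}$ and its genus $g(M)$;
\item[ii)] the nondecreasing list $\beta(M,\infty)$ of the exponents of the ends of $X$ lying in $M$;
\item[iii)] for each $p\in\Sing(X)$, the nondecreasing list $\beta(M,p)$, possibly empty, of the exponents of the branches at $p$ lying in $M$.
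\end{enumerate}
These data, for all $M$, form the {\bf inner Lipschitz code} of $X$. The codes of $X$ and $Y$ are {\bf equivalent} if there are a bijection $\sigma\colon\Sing(X)\to\Sing(Y)$ and a bijection $M\mapsto M^*$ between the components of $\Reg(X)$ and of $\Reg(Y)$ such that, for all $M$ and $p$,
\begin{gather*}
\theta(M)=\theta(M^*),\qquad g(M)=g(M^*),\\
\beta(M,\infty)=\beta(M^*,\infty),\qquad\beta(M,p)=\beta(M^*,\sigma(p)).
\end{gather*}
\end{definition}

\begin{example}
The plane, the paraboloid and the circular cylinder are orientable, of genus $0$ and without singular points. Their lists at infinity are $(1)$, $(1/2)$ and $(0,0)$. The regular part of $\{x^2+y^2=z^4\}$ has two components $M$, each with $\beta(M,0)=(2)$ and $\beta(M,\infty)=(1)$.
\end{example}

We recall the classification of smooth surfaces \cite[Chapters 8 and 9]{Hirsch}. Two compact connected smooth $2$-manifolds with the same orientability, genus and number of boundary circles are diffeomorphic, and the diffeomorphism can be chosen to induce any given bijection between the sets of boundary circles.

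\begin{theorem}[Fernandes--Sampaio]\label{thm:main}
Two semialgebraic surfaces $X\subset\R^n$ and $Y\subset\R^m$ with isolated inner Lipschitz singularities are inner lipeomorphic if and only if their inner Lipschitz codes are equivalent.
\end{theorem}

\begin{proof}
An inner lipeomorphism $X\to Y$ maps $\Sing(X)$ onto $\Sing(Y)$, and maps each component of $\Reg(X)$ homeomorphically onto a component of $\Reg(Y)$. It preserves exponents by Proposition \ref{prop:invariance}. So the codes are equivalent.

Conversely, let $\sigma$ and $M\mapsto M^*$ be an equivalence of codes. Stratify $X$ and $Y$ as in Section \ref{sec:core}, with vertex sets $V$ and $W$. Add vertices until each $M$ contains as many of them as $M^*$. Then extend $\sigma$ to a bijection $V\to W$ which maps $V\cap M$ onto $W\cap M^*$. By Corollary \ref{cor:regular}, each vertex in $M$ or $M^*$ has a single branch, of exponent $1$.

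Now choose $\rho$ and $R$, the same for $X$ and $Y$, so that Proposition \ref{prop:smooth} applies, and so that Proposition \ref{prop:polar} gives coordinates $\Phi_E$ on every end and every branch at a vertex. The equivalence of codes provides a bijection $E\mapsto E^*$ between these pieces of $X$ and those of $Y$. It preserves exponents, and it sends ends to ends, branches at $p$ to branches at $\sigma(p)$, and pieces in $M$ to pieces in $M^*$.

The manifold $M$ is obtained from $M\cap X'$ by attaching a cylinder or a disc to each boundary circle. So $M\cap X'$ is connected and has the orientability and genus of $M$. Its boundary circles are the circles $\partial E=E\cap X'$ with $E\subset M$. The same holds for $Y$. By the classification of smooth surfaces, there is a diffeomorphism
\[
G\colon X'\to Y'\quad\text{with}\quad G(\partial E)=\partial E^*\ \text{ for all }E .
\]
Read in the charts of Proposition \ref{prop:smooth}, $G$ is locally bi-Lipschitz. By compactness, it is a pointwise lipeomorphism.

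For each $E$, define $\kappa_E\colon\Sp\to\Sp$ by $G(\Phi_E(r_0,s))=\Phi_{E^*}(r_0,\kappa_E(s))$, where $r_0=\rho$ for a branch and $r_0=R$ for an end. By \eqref{eq:polar}, $\kappa_E$ is a pointwise lipeomorphism. Define a bijection $F\colon X\to Y$ by
\[
F|_{X'}=G,\qquad F(\Phi_E(r,s))=\Phi_{E^*}(r,\kappa_E(s)),\qquad F|_V=\sigma .
\]
Since $E$ and $E^*$ have the same exponent, \eqref{eq:polar} shows that $F\colon E\to E^*$ is a pointwise lipeomorphism. For a branch at $p$ this remains true on $E\cup\{p\}$, because $|F(x)-\sigma(p)|=|x-p|$. The sets $X'$, $V$ and $\overline E$ form a finite closed cover of $X$, and their images form a finite closed cover of $Y$. By Lemma \ref{lem:pointwise}, applied to $F$ and $F^{-1}$, the map $F$ is an inner lipeomorphism.
\end{proof}

We close with two of the consequences drawn in \cite{FS}. The first is the case $\Sing(X)=\emptyset$.

\begin{corollary}
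Two connected Nash surfaces, each closed in its ambient Euclidean space, are inner lipeomorphic if and only if they have the same orientability, the same genus and the same list of exponents at infinity.
\end{corollary}

\begin{corollary}
Two complex affine algebraic curves are inner lipeomorphic if and only if they are homeomorphic.
\end{corollary}

\begin{proof}
Each branch or end has a parametrization $z\mapsto p+z^k(v+o(1))$ with $v\neq0$, where $z\to0$ or $z\to\infty$. The circle $C_r$ corresponds to a curve surrounding $z=0$, so its diameter is $\approx r$ and the exponent is $1$. By Corollary \ref{cor:regular}, the inner Lipschitz singular points are those with more than one branch. The code is therefore a topological invariant, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
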